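\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tb}{\bar\theta}
\newcommand{\Zb}{\bar Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Integrability of critical almost K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact almost K\"ahler $4$-manifold with $J$-invariant Ricci tensor is shown to be K\"ahler whenever $c_1\cdot[\Omega]\ge0$. This answers a question of Blair and Ianu\c s for del Pezzo surfaces and for all symplectic $4$-manifolds with vanishing first Chern class. The same method proves the Goldberg conjecture in dimension $4$ for metrics of non-positive holomorphic sectional curvature. In dimensions at most $8$, every compatible metric that locally maximizes the total scalar curvature is shown to be K\"ahler.
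\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Goldberg conjecture \cite{Go} predicts that the almost complex structure of a compact Einstein almost K\"ahler manifold is integrable. Sekigawa \cite{Se} proved it when the scalar curvature $S$ is non-negative. The conjecture is part of a wider variational problem. Blair and Ianu\c s \cite{BI} restricted the total scalar curvature to the metrics compatible with a fixed symplectic form $\Omega$. They found that the critical metrics are those with $[\Ric,J]=0$, and asked whether all of them are K\"ahler. Davidov and Mu\v skarov \cite{DM} gave counterexamples in dimension $6$. In dimension $4$ the question is open; see \cite{ADL}.

The main known integrability theorems impose pointwise conditions on the curvature. Kirchberg \cite{Ki} extended Sekigawa's theorem to compact manifolds with $\Ric\ge0$ and $[\nabla\Ric,J]=0$, and in dimension $4$ he replaced $\Ric\ge0$ by non-negativity of the star scalar curvature $S_\star$. A critical metric on a compact $4$-manifold is K\"ahler if $S\ge0$ everywhere (Dr\u aghici \cite{Dr}), or if $\Omega$ is an eigenform of the Weyl tensor (Apostolov, Armstrong and Dr\u aghici \cite{AAD}).

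Our first result needs only a cohomological hypothesis. We prove that a non-K\"ahler critical metric on a compact $4$-manifold satisfies
\[
0<\int_M|\nabla\Omega|^2\,dv\le-16\pi\,c_1\cdot[\Omega]\tag{$*$}
\]
(Theorem \ref{thmA}). So the question of Blair and Ianu\c s has a positive answer on every symplectic $4$-manifold with $c_1\cdot[\Omega]\ge0$. This covers del Pezzo surfaces, tori and K3 surfaces, and it shows that the Kodaira--Thurston manifold has no critical metric at all (Corollary \ref{corB}).

The second result concerns the open case $S<0$ of the Goldberg conjecture. A compact Einstein almost K\"ahler $4$-manifold is K\"ahler if its holomorphic sectional curvature is non-positive, or if the sectional curvature of Lagrangian planes is at most $-S/8$ (Theorem \ref{thmB}). In particular, the conjecture holds for all non-positively curved $4$-manifolds.

The third result has no hypothesis on curvature or cohomology. In dimensions $4$, $6$ and $8$, every non-K\"ahler critical metric has infinite Morse index, and every local maximum of the total scalar curvature is K\"ahler (Theorem \ref{thmC}).

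For the first two results we divide the Weitzenb\"ock formulas of the Nijenhuis tensor by its squared length. The model is the classical proof that a line bundle of negative degree has no holomorphic sections. The Nijenhuis tensor is not holomorphic, but a conservation law (Lemma \ref{cons}) lets us write the error terms as sums of squares. This gives two integral inequalities (Proposition \ref{int}). The third result comes from rapidly oscillating variations (Proposition \ref{osc}).

We do not settle the Goldberg conjecture in general, even in dimension $4$. The question of Blair and Ianu\c s also remains open when $c_1\cdot[\Omega]<0$.

\section{Preliminaries}

All manifolds are connected and without boundary, and all structures are smooth. Let $(M,g,J)$ be an almost K\"ahler manifold of dimension $n=2m$, so that $\Omega=g(J\cdot,\cdot)$ is closed. Let $\nabla$ be the Levi-Civita connection, $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ its curvature and $dv=\Omega^m/m!$ the volume form. We use the identity $S_\star-S=|\nabla\Omega|^2$ and, for compact $M$, Blair's formula (see \cite{AD} for both)
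\begin{equation}\label{blair}
\int_M\Big(S+\tfrac12|\nabla\Omega|^2\Big)dv=\frac{4\pi}{(m-1)!}\,c_1\cdot[\Omega]^{m-1}.
\end{equation}

Let $Z_1,\dots,Z_m$ be a local frame of $T^{1,0}M$ with $g(Z_i,\Zb_j)=\delta_{ij}$, and let $\theta^1,\dots,\theta^m$ be the dual $(1,0)$-forms. We sum over repeated indices and often omit wedge signs between $1$-forms. Thus $\Omega=i\theta^k\tb^k$. Write
\[
\nabla Z_j=\omega^i_j\,Z_i+\bar\tau^i_j\,\Zb_i ,
\]
where $\omega$ is skew-Hermitian and $\tau$ is skew-symmetric. Then $d\theta^i=-\omega^i_j\theta^j-\tau^i_j\tb^j$, and hence $d\Omega=2\re(i\tau^j_k\tb^j\tb^k)$. So $d\Omega=0$ means that
\begin{equation}\label{cyc}
\tau^i_j=-N_{kij}\tb^k,\qquad N_{ijk}=-N_{ikj},\qquad N_{ijk}+N_{jki}+N_{kij}=0
\end{equation}
for certain functions $N_{ijk}$. It follows that
\begin{equation}\label{str}
d\theta^i=-\omega^i_j\theta^j+\tfrac12N_{ijk}\tb^j\tb^k .
\end{equation}
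Up to a constant factor, $N$ is the Nijenhuis tensor. From $(\nabla J)\Zb_j=-2i\tau^k_jZ_k$ we get
\begin{equation}\label{norm}
|\nabla\Omega|^2=\tfrac12|\nabla J|^2=8|N|^2,\qquad |N|^2:=\sum_i\sum_{j<k}|N_{ijk}|^2 .
\end{equation}
The matrix $\omega$ defines the canonical Hermitian connection $D$. Its curvature is $\Theta^i_j=d\omega^i_j+\omega^i_k\omega^k_j$, and $i\Theta^k_k$ represents $2\pi c_1$.

\medskip
From here to the end of Section 2, let $n=4$. Put $s:=\Theta^j_j(Z_k,\Zb_k)$. For compact $M$ we then have
\begin{equation}\label{deg}
\int_Ms\,dv=2\pi\,c_1\cdot[\Omega].
\end{equation}
Put $\nu_i:=N_{i12}$ and $\tau:=\tau^1_2=-\nu_k\tb^k$. The components of $DN$ are defined by
\begin{equation}\label{DN}
D\nu_i:=d\nu_i+\omega^i_j\nu_j+\omega^k_k\nu_i=\nu_{i,k}\theta^k+\nu_{i,\bar k}\tb^k .
\end{equation}
The second structure equation of $\nabla$ gives
\begin{align}
g(R(\cdot,\cdot)Z_j,\Zb_i)&=\Theta^i_j-\delta_{ij}\,\tau\wedge\bar\tau,\label{R1}\\
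g(R(\cdot,\cdot)\Zb_2,\Zb_1)&=d\tau+\omega^k_k\wedge\tau=-D\nu_i\wedge\tb^i-|N|^2\theta^1\theta^2.\label{R2}
\end{align}

\begin{lemma}\label{crit}
The condition $[\Ric,J]=0$ holds if and only if
\begin{equation}\label{tw}
\nu_{i,k}=F\,\delta_{ik}
\end{equation}
for some local function $F$.
\end{lemma}

\begin{proof}
The condition means that $\Ric(\Zb_i,\Zb_j)=0$ for all $i,j$. The symmetries of $R$ give
\[
\Ric(X,Y)=g(R(Z_k,X)Y,\Zb_k)+g(R(Z_k,Y)X,\Zb_k).
\]
By (\ref{R2}), therefore,
\[
\Ric(\Zb_1,\Zb_1)=2\nu_{1,2},\qquad \Ric(\Zb_2,\Zb_2)=-2\nu_{2,1},\qquad \Ric(\Zb_1,\Zb_2)=\nu_{2,2}-\nu_{1,1}.\qedhere
\]
\end{proof}

Since $F$ is a trace of $DN$, the $(0,2)$-form $\beta:=F\,\tb^1\tb^2$ does not depend on the frame.

Critical metrics need not be real analytic, because every K\"ahler metric is critical. We therefore use Aronszajn's theorem \cite{Aro}: a smooth vector-valued function $\sigma$ on a connected Riemannian manifold vanishes identically if it vanishes to infinite order at a point and locally satisfies $|\Delta\sigma|\le C(|\sigma|+|d\sigma|)$.

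\begin{lemma}\label{null}
If $[\Ric,J]=0$ and $N\not\equiv0$, then the zero set of $N$ has measure zero.
\end{lemma}

\begin{proof}
Differentiating (\ref{tw}) covariantly gives
\[
F_{,1}=\nu_{2,21}-\nu_{2,12},\qquad F_{,2}=\nu_{1,12}-\nu_{1,21}.
\]
By the Ricci identity, each right-hand side is the sum of a curvature term applied to $N$ and a derivative of $N$ along the torsion vector $\pm\bar\nu_i\Zb_i$. We regard the curvature and $DN$ as smooth coefficients. Then both terms are real-linear in $(\nu_1,\nu_2)$.

Together with (\ref{tw}), this shows that $\sigma=(\nu_1,\nu_2,F)$ satisfies $Z_k\sigma=B_k\sigma$ with smooth real-linear maps $B_k$. The operator $2\Zb_kZ_k$ agrees with the Laplacian up to sign and first order terms. Hence $|\Delta\sigma|\le C(|\sigma|+|d\sigma|)$ locally.

Suppose that the zero set of $N$ has positive measure, and take a density point. There $N$ vanishes to infinite order, since otherwise its leading Taylor term would keep it non-zero on a small open cone. So $\sigma$ vanishes to infinite order as well. The set of points where $N$ vanishes to infinite order is thus non-empty. It is closed, and by Aronszajn's theorem it is open. Hence $N\equiv0$, a contradiction.
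\end{proof}

For a complex $1$-form $\alpha$ we define the divergence
\[
L(\alpha):=\re\,d\alpha(Z_k,\Zb_k),\qquad\text{so that}\qquad L(\alpha)\,dv=\re(i\,d\alpha\wedge\Omega).
\]
If $M$ is compact, then $\int_ML(\alpha)\,dv=0$. Moreover, $L(\bar\alpha)=-L(\alpha)$. For a real function $\varphi$ and a $(0,1)$-form $\alpha$ we have
\begin{equation}\label{leib}
L(\varphi\alpha)=\varphi L(\alpha)+\re\big(Z_k(\varphi)\,\alpha(\Zb_k)\big).
\end{equation}

\section{Weitzenb\"ock formulas}

Let $(M,g,J)$ be an almost K\"ahler $4$-manifold with $[\Ric,J]=0$ and $N\not\equiv0$. On $U:=\{N\neq0\}$ we use frames with $\nu_1=0$, and we write $\nu:=\nu_2$. Such frames are unique up to the phases of $Z_1$ and $Z_2$. They are adapted to the K\"ahler nullity and its orthogonal complement, the splitting used in \cite{AAD}.

Put $\gamma:=\omega^1_2$ and $\chi:=d\nu/\nu+\omega^1_1+2\omega^2_2$. By (\ref{DN}), $D\nu_1=\nu\gamma$ and $D\nu_2=\nu\chi$. With $f:=F/\nu$, Lemma \ref{crit} therefore gives
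\begin{equation}\label{coef}
\gamma=f\theta^1+c\,\tb^1+e\,\tb^2,\qquad \chi=f\theta^2+a\,\tb^1+b\,\tb^2
\end{equation}
for some complex functions $a,b,c,e$. We set
\[
h:=b+2\bar f,\qquad P:=\re(a\bar e+bf),\qquad u:=\log|N|^2 .
\]
Since $du=\chi+\bar\chi$, we have
\begin{equation}\label{du}
Z_1u=\bar a,\qquad Z_2u=\bar b+f=\bar h-f .
\end{equation}
The forms $a\tb^1$, $e\tb^1$, $b\tb^2$, $\bar f\tb^2$ and the absolute values of $a,b,c,e,f,h$ do not depend on the phases. Furthermore,
\begin{equation}\label{ext}
\begin{aligned}
|N|^2(a\tb^1+b\tb^2)&=\bar\nu_i\,\nu_{i,\bar k}\,\tb^k,&
|N|^2\bar f\,\tb^2&=\bar F\nu_k\,\tb^k,\\
|N|^2(e\tb^1+b\tb^2)&=\bar\nu_i\,\nu_{k,\bar i}\,\tb^k,&
|N|^4\,b\,\tb^2&=\bar\nu_i\bar\nu_j\,\nu_{i,\bar j}\,\nu_k\,\tb^k .
\end{aligned}
\end{equation}
The right-hand sides are invariant contractions of $N$, $DN$ and their conjugates. So these four forms extend smoothly to $M$.

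Let $K_1$ and $K_2$ be the Riemannian sectional curvatures of the $J$-invariant planes determined by $Z_1$ and $Z_2$. Let $\kappa$ be the real function $\Theta^1_1(Z_2,\Zb_2)$.

\begin{lemma}\label{curv}
On $U$ we have $\Theta^i_j(Z_1,Z_2)=-\bar f\bar\nu\,\delta_{ij}$ and
\begin{gather*}
\Theta^1_1(Z_1,\Zb_1)=K_1,\qquad \Theta^2_2(Z_2,\Zb_2)=K_2-|N|^2,\\
\Theta^1_2(Z_1,\Zb_2)=\kappa,\qquad \Theta^2_2(Z_1,\Zb_1)=\kappa+|N|^2 .
\end{gather*}
In particular, $s=K_1+K_2+2\kappa$.
\end{lemma}

\begin{proof}
The formulas involving $K_1$ and $K_2$ follow from (\ref{R1}), because $\tau\wedge\bar\tau=-|N|^2\theta^2\tb^2$. Differentiating (\ref{str}) and using (\ref{tw}) gives the Bianchi identities
\[
\Theta^1_j\wedge\theta^j=F\,\theta^1\tb^1\tb^2,\qquad
\Theta^2_j\wedge\theta^j=F\,\theta^2\tb^1\tb^2+|N|^2\theta^1\tb^1\theta^2 .
\]
Their $(1,2)$-parts say that $\Theta^i_j(\Zb_1,\Zb_2)=F\delta_{ij}$. Their $(2,1)$-parts contain the relations
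\[
\Theta^1_2(Z_1,\Zb_2)=\Theta^1_1(Z_2,\Zb_2),\qquad
\Theta^2_2(Z_1,\Zb_1)=\Theta^2_1(Z_2,\Zb_1)+|N|^2 .
\]
The remaining claims follow because $\Theta$ is skew-Hermitian.
\end{proof}

For the next two lemmas, fix a point of $U$ and choose the phases so that $\omega^1_1=\omega^2_2=0$ there. We write $f_k=Z_kf$, $f_{\bar k}=\Zb_kf$, and similarly for the other coefficients. At this point $d\nu=\nu\chi$, and (\ref{str}) reads
\begin{equation}\label{dth}
\begin{aligned}
d\theta^1&=-f\theta^1\theta^2+c\,\theta^2\tb^1+e\,\theta^2\tb^2,&
d\tb^1&=-\bar f\tb^1\tb^2-\bar c\,\theta^1\tb^2-\bar e\,\theta^2\tb^2,\\
d\theta^2&=-\bar f\theta^1\tb^1-\bar e\,\theta^1\theta^2+\nu\,\tb^1\tb^2,&
d\tb^2&=f\theta^1\tb^1-e\,\tb^1\tb^2+\bar\nu\,\theta^1\theta^2 .
\end{aligned}
\end{equation}
The definition of $\Theta$ gives, at the same point,
\begin{equation}\label{dg}
d\gamma=\Theta^1_2,\qquad d\chi=\Theta^1_1+2\Theta^2_2-\gamma\wedge\bar\gamma .
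\end{equation}

\begin{lemma}\label{four}
At the chosen point,
\begin{align*}
L(a\tb^1)&=K_1+2\kappa+2|N|^2+|c|^2-P,\\
L(e\tb^1)&=\kappa+|c|^2-|e|^2+\re f_{\bar2},\\
L(b\tb^2)&=\kappa+2K_2-2|N|^2+|e|^2+P+\re f_{\bar2},\\
L(\bar f\tb^2)&=|f|^2+\re f_{\bar2}.
\end{align*}
\end{lemma}

\begin{proof}
Evaluate the first equation of (\ref{dg}) on $(Z_1,\Zb_2)$, and the second on $(Z_1,\Zb_1)$ and $(Z_2,\Zb_2)$. By (\ref{coef}), (\ref{dth}) and Lemma \ref{curv}, the results are
\begin{align*}
e_1-f_{\bar2}-|c|^2&=\kappa,\\
a_1-|f|^2+bf&=K_1+2\kappa+2|N|^2-|f|^2+|c|^2,\\
b_2-f_{\bar2}-a\bar e&=\kappa+2K_2-2|N|^2+|e|^2 .
\end{align*}
By (\ref{dth}) we also have $L(p\tb^1+q\tb^2)=\re(p_1-p\bar e+q_2+qf)$ for any functions $p,q$. The four formulas follow.
\end{proof}

There is one further identity, and it contains no curvature term. It comes from differentiating a formula related to the known closedness of the Ricci form of a critical metric in dimension $4$; compare \cite{AAD,ADL}.

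\begin{lemma}\label{cons}
On $U$ we have $L\big(|N|^2(e\tb^1+(b+4\bar f)\tb^2)\big)=0$. Equivalently,
\begin{equation}\label{law}
L\big(e\tb^1+(b+4\bar f)\tb^2\big)=-P-|h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Evaluating both equations (\ref{dg}) on $(Z_1,Z_2)$ gives
\[
-f_2-f^2+e\bar\nu=0,\qquad f_1-f\bar e+b\bar\nu=-3\bar f\bar\nu-f\bar e .
\]
Since $F=f\nu$ and $d\nu=\nu\chi$, it follows that
\[
Z_1F=-|N|^2(b+3\bar f),\qquad Z_2F=|N|^2e .
\]
By (\ref{dth}), $d(\tb^1\tb^2)=\bar\nu\,\theta^1\tb^1\theta^2$. Hence
\begin{align*}
d\beta&=|N|^2\big(-(b+3\bar f)\,\theta^1\tb^1\tb^2+e\,\theta^2\tb^1\tb^2+f\,\theta^1\tb^1\theta^2\big)\\
&=i|N|^2\big(e\tb^1+(b+3\bar f)\tb^2-f\theta^2\big)\wedge\Omega .
\end{align*}
Both sides are independent of the phases, so this identity holds on all of $U$. We differentiate it and use $L(-|N|^2f\theta^2)=L(|N|^2\bar f\tb^2)$. This proves the first assertion. By (\ref{leib}) and (\ref{du}) it is equivalent to (\ref{law}), because
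\[
\re\big(e\bar a+(b+4\bar f)(\bar b+f)\big)=P+|b|^2+4\re(bf)+4|f|^2=P+|h|^2 .\qedhere
\]
\end{proof}

We now eliminate the indefinite terms $P$ and $\re f_{\bar2}$. Define $(0,1)$-forms on $U$ by
\[
\xi:=(a-e)\tb^1-2\bar f\tb^2,\qquad \eta:=(3e-a)\tb^1+3h\,\tb^2 .
\]

\begin{lemma}\label{weitz}
The forms $|N|^2\xi$ and $|N|^4\eta$ extend smoothly to $M$. On $U$ we have
\begin{align}
L(\xi)&=s+|N|^2+\tfrac12|c|^2+|e|^2+\tfrac12|h|^2,\label{W1}\\
L(\eta)&=2K_2-K_1-4|N|^2-2|f|^2-2|h|^2.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{ext}). Lemma \ref{four} yields
\begin{align*}
L\big((a-\tfrac12e)\tb^1+\tfrac12b\,\tb^2\big)&=s+|N|^2+\tfrac12|c|^2+|e|^2-\tfrac12P,\\
L\big((e-a)\tb^1+(b-2\bar f)\tb^2\big)&=2K_2-K_1-4|N|^2-2|f|^2+2P .
\end{align*}
Subtract half of (\ref{law}) from the first equation, and add twice (\ref{law}) to the second.
\end{proof}

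The forms $\xi$ and $\eta$ may be singular at the zeros of $N$. The squares in (\ref{W1}) and (\ref{W2}) are large enough to absorb the terms produced by a cut-off.

\begin{proposition}\label{int}
Let $(M,g,J)$ be a compact almost K\"ahler $4$-manifold with $[\Ric,J]=0$ which is not K\"ahler. Then
\begin{gather}
2\pi\,c_1\cdot[\Omega]+\int_U\Big(|N|^2+\tfrac12|c|^2+|e|^2+\tfrac12|h|^2\Big)dv\le0,\label{I1}\\
\int_U(2K_2-K_1)\,dv\ge\frac12\int_M|\nabla\Omega|^2dv>0 .\label{I2}
\end{gather}
\end{proposition}

\begin{proof}
For $\eps>0$ put $\varphi:=|N|^2/(|N|^2+\eps)$. On $U$ we have $d\varphi=\varphi(1-\varphi)\,du$, and $\varphi$ increases to $1$ as $\eps\to0$. The forms $\varphi\xi$ and $\varphi^2\eta$ are smooth on $M$ by Lemma \ref{weitz}. By Lemma \ref{null}, therefore,
\[
\int_UL(\varphi\xi)\,dv=\int_UL(\varphi^2\eta)\,dv=0 .
\]

From (\ref{du}) we obtain
\[
\re\big(Z_k(u)\,\xi(\Zb_k)\big)=|a|^2-\re(e\bar a)+2|f|^2-2\re(fh)\ge-\tfrac14|e|^2-\tfrac12|h|^2 .
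\]
With (\ref{leib}) and (\ref{W1}), this gives
\[
L(\varphi\xi)\ge\varphi\,(s+|N|^2)+\varphi^2\big(\tfrac12|c|^2+|e|^2+\tfrac12|h|^2\big).
\]
Integrate over $U$ and let $\eps\to0$. Dominated convergence applies to the first term on the right and monotone convergence to the second. By (\ref{deg}) and Lemma \ref{null}, we get (\ref{I1}). In particular, $|e|$ and $|h|$ belong to $L^2(U)$.

Similarly,
\[
\re\big(Z_k(u)\,\eta(\Zb_k)\big)=3\re(e\bar a)-|a|^2+3|h|^2-3\re(fh)\le\tfrac94|e|^2+\tfrac{21}4|h|^2+|f|^2 .
\]
Since $d(\varphi^2)=2\varphi^2(1-\varphi)\,du$, equation (\ref{W2}) gives
\[
L(\varphi^2\eta)\le\varphi^2\big(2K_2-K_1-4|N|^2\big)+11(1-\varphi)\big(|e|^2+|h|^2\big).
\]
The functions $K_1,K_2$ are bounded, and the integral of the last term tends to $0$ by dominated convergence. Integrating and using (\ref{norm}), we obtain (\ref{I2}).
\end{proof}

\section{A second variation formula}

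In this section $(M,g,J)$ is a compact almost K\"ahler manifold of any dimension $2m$. We study the energy $E:=\int_M|N|^2dv$ by oscillating variations, as in the classical derivation of the Legendre--Hadamard condition. Evans \cite{Ev} used a related stretching in the direction normal to a hypersurface.

Regard $N$ as the trilinear form on $T^{0,1}M$ with components $N_{ijk}$. For $v\in T^{0,1}M$ put
\[
\ell(v):=N(v,\cdot,\cdot),\qquad p(v):=N(v,v,\cdot),\qquad q(v):=3|v|^2|\ell(v)|^2-5|p(v)|^2,
\]
where $|\ell|^2=\sum_{j<k}|\ell_{jk}|^2$. In any unitary frame,
\begin{equation}\label{q}
q(\Zb_1)=3\sum_{1<j<k}|N_{1jk}|^2-2\sum_k|N_{11k}|^2 .
\end{equation}

\begin{lemma}\label{alg}
If $m\le4$ and $N\neq0$ at a point, then $q$ takes a negative value at that point.
\end{lemma}

\begin{proof}
By (\ref{cyc}), $N_{ijk}-N_{jik}=-N_{kij}$. Taking squared norms gives $N_{ijk}\bar N_{jik}=|N|^2$, while $N_{ijk}\bar N_{ijk}=2|N|^2$. On the unit sphere of $\mathbb C^m$, the mean of $v_i\bar v_k$ is $\delta_{ik}/m$, and the mean of $v_iv_j\bar v_k\bar v_l$ is $(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(m(m+1))$. So the mean of $q$ is
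\begin{equation}\label{mean}
\frac{3|N|^2}{m}-\frac{15|N|^2}{m(m+1)}=\frac{3(m-4)}{m(m+1)}\,|N|^2 .
\end{equation}
This proves the lemma for $m\le3$.

Let $m=4$ and suppose that $q\ge0$. Then $q\equiv0$, that is,
\[
5\sum_k|p_k(v)|^2=3\sum_i\sum_{j<k}|v_i\,\ell_{jk}(v)|^2 .
\]
Polarization shows that the four quadratic polynomials $p_k$ span the same space as the polynomials $v_i\ell_{jk}$. If two of the linear forms $\ell_{jk}$ were independent, this space would have dimension at least $7$. Hence $N=\lambda\otimes\psi$ with a linear form $\lambda\neq0$ and a $2$-form $\psi\neq0$.

The identity $q\equiv0$ now says that $5|\psi(v,\cdot)|^2=3|v|^2|\psi|^2$ for all $v$, so $\psi$ is non-degenerate. But (\ref{cyc}) gives $\lambda\wedge\psi=0$, so $\psi$ has rank $2$. This is a contradiction.
\end{proof}

Let $x$ be a real function without critical points on a small ball $B\subset M$. Choose a unitary frame on $B$ with $dx=r(\theta^1+\tb^1)$ and $r>0$. Let $\zeta$ be a real function with compact support in $B$.

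\begin{proposition}\label{osc}
For $0<\eps\le1$ there are smooth paths $g^\eps_t$ of $\Omega$-compatible metrics, equal to $g$ for $t=0$ and outside $B$, such that
\[
\lim_{\eps\to0}\ \frac{d^2}{dt^2}\Big|_{t=0}E(g^\eps_t)=\frac12\int_B\zeta^2\,q(\Zb_1)\,dv .
\]
\end{proposition}

\begin{proof}
We first vary both $\Omega$ and $J$. Put $y:=x/\eps$ and $z:=t\zeta\cos y$, and consider the real $1$-form
\[
\vartheta:=\frac{i\zeta}{2r}(\tb^1-\theta^1)=\frac{i\zeta}{2r^2}\,dx-\frac{i\zeta}{r}\,\theta^1 .
\]
With $\lambda_1:=1+z$ and $\lambda_j:=1$ for $j\ge2$, define
\[
\Omega_t:=\Omega+t\eps\,d(\sin y\;\vartheta)=i\sum_j\lambda_j\theta^j\tb^j+t\eps\sin y\;d\vartheta .
\]
Let $J_t$ have the $(1,0)$-forms $\theta^i_t:=\theta^i+\eps\mu_{ij}\tb^j$, for a matrix $\mu$ to be chosen. Its $(0,1)$-space is spanned by the vectors $V_j:=\Zb_j-\eps\mu_{ij}Z_i$. For small $t$ and $\mu$, the structure $J_t$ is compatible with $\Omega_t$ exactly when $\Omega_t(V_j,V_k)=0$ for $j<k$. This means that (without summation)
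\begin{equation}\label{comp}
i(\lambda_j\mu_{jk}-\lambda_k\mu_{kj})+t\sin y\;d\vartheta(V_j,V_k)=0 .
\end{equation}
For $j,k\ge2$ we prescribe
\[
\mu_{11}=0,\qquad \mu_{1k}=-\frac{t\zeta\sin y}{r}\,N_{11k},\qquad \mu_{jk}+\mu_{kj}=0 .
\]
The remaining unknowns are the $\mu_{k1}$ with $k\ge2$ and the $\mu_{jk}$ with $2\le j<k$.

Treat $y\in\mathbb R/2\pi\mathbb Z$ and $\eps\in[0,1]$ as independent parameters. At $t=0$, (\ref{comp}) is an invertible homogeneous linear system for the unknowns. By the implicit function theorem it has a unique small solution for small $t$. This solution is smooth in the point of $B$ and in $(y,\eps,t)$. It vanishes for $t=0$ and outside the support of $\zeta$. Below, $O(\eps)$ means $\eps$ times a smooth function of these variables. Such a term remains $O(\eps)$ after differentiation in $t$.

For $j,k\ge2$, the forms $dx$ and $\theta^1$ vanish on $\Zb_j$ and $\Zb_k$. Hence $d\vartheta(\Zb_j,\Zb_k)=-i\zeta r^{-1}N_{1jk}$, and (\ref{comp}) gives
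\[
\mu_{jk}=\frac{t\zeta\sin y}{2r}\,N_{1jk}+O(\eps).
\]
After substituting $y=x/\eps$ we have
\[
d\theta^i_t=d\theta^i+\partial_y\mu_{ij}\,dx\wedge\tb^j+O(\eps).
\]
So the components $N^t_{ijk}$ of the Nijenhuis tensor of $J_t$ in the coframe $\theta_t$ are, up to $O(\eps)$,
\[
N^t_{ijk}=N_{ijk},\qquad N^t_{11k}=(1-z)N_{11k},\qquad N^t_{j1k}=N_{j1k}+\tfrac12zN_{1jk}
\]
for $i\ge1$ and $j,k\ge2$. Up to $O(\eps)$, the coframe $\sqrt{\lambda_j}\,\theta^j_t$ is unitary and the volume form is $(1+z)\,dv$. Relative to $dv$, the energy density of $(\Omega_t,J_t)$ is therefore
\begin{multline*}
(1+z)^2\sum_{1<j<k}|N_{1jk}|^2+(1+z)(1-z)^2\sum_k|N_{11k}|^2\\
+\sum_{j,k\ge2}\big|N_{j1k}+\tfrac12zN_{1jk}\big|^2+(1+z)\sum_{i\ge2}\sum_{1<j<k}|N_{ijk}|^2+O(\eps).
\end{multline*}
By (\ref{q}), the coefficient of $z^2$ is $\frac12q(\Zb_1)$. The second derivative of the energy at $t=0$ thus equals
\[
\int_B\zeta^2\cos^2(x/\eps)\,q(\Zb_1)\,dv+O(\eps).
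\]
Since $dx\neq0$, the Riemann--Lebesgue lemma gives the asserted limit.

Finally, $\Omega_t-\Omega$ has a primitive with compact support in $B$. For fixed $\eps$, Moser's argument provides an isotopy $\Phi_t$, supported in $B$, with $\Phi_t^*\Omega_t=\Omega$. The metrics $g^\eps_t$ of the pairs $(\Omega,\Phi_t^*J_t)$ have the same energy as $(\Omega_t,J_t)$.
\end{proof}

\section{Applications}

We begin with the question of Blair and Ianu\c s in dimension $4$.

\begin{theorem}\label{thmA}
Let $(M,g,J)$ be a compact almost K\"ahler $4$-manifold with $[\Ric,J]=0$. If $c_1\cdot[\Omega]\ge0$, then $J$ is integrable. More generally, either $J$ is integrable or
\[
0<\int_M|\nabla\Omega|^2dv\le-16\pi\,c_1\cdot[\Omega].
\]
\end{theorem}

\begin{proof}
If $J$ is not integrable, drop the last three terms of the integrand in (\ref{I1}) and use (\ref{norm}).
\end{proof}

\begin{corollary}\label{corA}
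A compact almost K\"ahler $4$-manifold with $[\Ric,J]=0$ is K\"ahler if $\int_MS\,dv\ge0$ or if $\int_M(S+3S_\star)\,dv>0$.
\end{corollary}

\begin{proof}
By (\ref{blair}), the first condition implies $c_1\cdot[\Omega]\ge0$. The same formula gives
\[
\int_M(S+3S_\star)\,dv=16\pi\,c_1\cdot[\Omega]+\int_M|\nabla\Omega|^2dv .\qedhere
\]
\end{proof}

Thus the pointwise hypothesis $S\ge0$ in Dr\u aghici's theorem \cite{Dr} is only needed on average. Moreover, $c_1\cdot[\Omega]$ depends on $\Omega$ alone, so Theorem \ref{thmA} applies to all compatible metrics at once.

\begin{corollary}\label{corB}
Let $(M,\Omega)$ be a compact symplectic $4$-manifold. Suppose that $c_1=0$ in real cohomology, or that $\Omega$ is a K\"ahler form of a del Pezzo surface. Then the critical $\Omega$-compatible metrics are exactly the $\Omega$-compatible K\"ahler metrics. In particular, the Kodaira--Thurston manifold with an invariant symplectic form has no critical compatible metric.
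\end{corollary}

\begin{proof}
In both cases $c_1\cdot[\Omega]\ge0$. An invariant symplectic form on the Kodaira--Thurston manifold admits a global invariant unitary frame, so $c_1=0$. This manifold has first Betti number $3$ and hence no K\"ahler metric.
\end{proof}

Next we apply (\ref{I2}). Let $H(\Pi)$ denote the Riemannian sectional curvature of a $J$-invariant plane $\Pi$.

\begin{proposition}\label{pinch}
A compact almost K\"ahler $4$-manifold with $[\Ric,J]=0$ is K\"ahler if $2H(\Pi)\le H(\Pi^\perp)$ for every $J$-invariant plane $\Pi$. This holds in particular if $-k\le H\le-k/2$ for some function $k\ge0$ on $M$.
\end{proposition}

\begin{proof}
If the manifold were not K\"ahler, the hypothesis would give $2K_2-K_1\le0$ on $U$, contrary to (\ref{I2}).
\end{proof}

Lejmi and Upmeier \cite{LU} treated the case in which the holomorphic sectional curvature of $D$ is constant. In the Einstein case no pinching is needed.

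\begin{theorem}\label{thmB}
A compact Einstein almost K\"ahler $4$-manifold is K\"ahler if one of the following conditions holds:
\begin{enumerate}
\item[(i)] the holomorphic sectional curvature is non-positive;
\item[(ii)] every Lagrangian plane has sectional curvature at most $-S/8$.
\end{enumerate}
In particular, the Goldberg conjecture holds for $4$-manifolds of non-positive sectional curvature.
\end{theorem}

\begin{proof}
Suppose that the manifold is not K\"ahler. Oriented planes correspond to the $2$-forms $(\alpha_++\alpha_-)/\sqrt2$ with unit forms $\alpha_\pm\in\Lambda^\pm$. For an Einstein metric, the sectional curvature of such a plane is
\begin{equation}\label{sec}
\frac S{12}+\frac12\langle W^+\alpha_+,\alpha_+\rangle+\frac12\langle W^-\alpha_-,\alpha_-\rangle .
\end{equation}
Passing to the orthogonal plane changes the sign of $\alpha_-$. Hence $K_1=K_2$, and (\ref{I2}) becomes
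\begin{equation}\label{I3}
\int_UK_2\,dv\ge\frac12\int_M|\nabla\Omega|^2dv>0 .
\end{equation}
This excludes (i).

The plane determined by $Z_2$ has $\alpha_+=\Omega/\sqrt2$. For this form,
\[
w:=\langle W^+\alpha_+,\alpha_+\rangle=\frac{S_\star}4-\frac S{12}=\frac S6+\frac14|\nabla\Omega|^2 .
\]
Since $W^+$ is trace-free, some unit form $\alpha_+'\in\Lambda^+$ orthogonal to $\Omega$ satisfies $\langle W^+\alpha'_+,\alpha'_+\rangle\ge-w/2$. Replacing $\alpha_+$ by $\alpha'_+$ gives a Lagrangian plane. By (\ref{sec}), its curvature is at least
\[
K_2-\frac34w=K_2-\frac S8-\frac3{16}|\nabla\Omega|^2 .
\]
Condition (ii) would therefore imply $K_2\le\frac3{16}|\nabla\Omega|^2$ on $U$, contrary to (\ref{I3}).
\end{proof}

Earlier results for $S<0$ in dimension $4$ assume, for example, that $S_\star$ is constant or that a component of the Weyl tensor vanishes; see \cite{AAD,AD,Arm}. When $S<0$, the hypotheses of Theorem \ref{thmB} are one-sided bounds, and (ii) allows some positive sectional curvature.

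Finally we turn to the extrema of the functional of Blair and Ianu\c s.

\begin{theorem}\label{thmC}
Let $(M,\Omega)$ be a compact symplectic manifold of dimension at most $8$, and let $g$ be a compatible metric which is not K\"ahler. Then $g$ is not a local maximum of the total scalar curvature among compatible metrics, even in the $C^\infty$ topology. If $g$ is critical, then the Hessian of the total scalar curvature at $g$ is positive definite on an infinite-dimensional space of compatible variations.
\end{theorem}

\begin{proof}
By (\ref{blair}) and (\ref{norm}), the total scalar curvature equals a constant minus $4E$. Take a point where $N\neq0$. By Lemma \ref{alg}, there is a unitary frame at this point with $q(\Zb_1)<0$. Choose a function $x$ with $dx=\theta^1+\tb^1$ there, and extend the frame as in Section 3. Then $q(\Zb_1)<0$ on every sufficiently small ball $B$ around the point.

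For $\zeta\not\equiv0$ and small $\eps$, Proposition \ref{osc} gives a smooth path of compatible metrics along which $E''(0)<0$. So $g$ is not a local minimum of $E$.

If $g$ is critical, then $E''(0)$ is the value of the Hessian of $E$ on the tangent vector of the path. This vector is supported in $B$. We can choose infinitely many disjoint balls of this kind, and variations with disjoint supports are orthogonal for the Hessian.
\end{proof}

\begin{remark}
Theorem \ref{thmC} applies to the $6$-dimensional examples of \cite{DM}, which are therefore unstable. Evans \cite{Ev} proved that $\inf E=0$ when $[\Omega]$ is rational, so in that case global maxima are K\"ahler in every dimension. For $m\ge5$ the mean value (\ref{mean}) is positive, and our argument does not decide whether non-K\"ahler local maxima exist.
\end{remark}

\end{document}
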